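\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Collisions of transitive Markov chains]
{Walkers on a transitive graph meet infinitely often only in a funnel over a line or a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$ independent copies of an irreducible, finite range Markov chain on an infinite set, invariant under a transitive group. Neither symmetry nor unimodularity is assumed. We prove that the $k$ walkers meet infinitely often if and only if the state space is a ``funnel'' over $\R^r$ with $(k-1)r\le 2$. This geometric condition involves the transition probabilities only through a velocity vector, and it allows exponential volume growth. As a consequence, we determine which voter models with such a kernel cluster.
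\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation and statement of the results}

The collision problem for random walks is as old as the notion of recurrence. P\'olya \cite{Polya} showed that two independent simple random walks on $\Z^r$ meet infinitely often exactly when $r\le 2$. For $k$ walks, the condition becomes $(k-1)r\le 2$; see Dvoretzky and Erd\H{o}s \cite{DE}.

On a general graph, recurrence does not force collisions, as Krishnapur and Peres \cite{KP} showed with the comb. Sufficient conditions were found by Barlow, Peres and Sousi \cite{BPS} and by Hutchcroft and Peres \cite{HP}; see also Astoquillca and Martinez-Arevalo \cite{AM}. Discrete and continuous time are compared by Chen, Wei and Zhang \cite{CWZ} and by Astoquillca \cite{A}. These works deal with reversible walks.

For a \emph{symmetric} invariant walk on a transitive graph, the answer is complete. The probability that two walkers meet at time $n$ is the return probability at time $2n$, and infinitely many meetings are equivalent to recurrence. By theorems of Varopoulos \cite{Var}, Gromov \cite{Gromov} and Trofimov \cite{Tro}, this happens only on graphs quasi-isometric to $\Z$ or $\Z^2$; see \cite[Section 5]{Woess}. Without symmetry, meetings and recurrence are different questions: a biased walk on $\Z^2$ is transient, and two copies of it still meet. If the transitive group is unimodular, the same tools nevertheless lead to the same list of graphs (Facts \ref{FactHeat} and \ref{FactTro} below).

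For a nonunimodular group the list is longer, and volume growth no longer decides. On a regular tree, for instance, walkers which drift towards a fixed end are all led onto one ray, and three of them meet infinitely often. Chains of this kind were studied by Cartwright, Kaimanovich and Woess \cite{CKW}, and general transitive chains by Kaimanovich and Woess \cite{KW}. As far as we know, the transitive chains whose copies meet infinitely often have not been classified. We give this classification here, for chains of finite range and any number of walkers.

\medskip

Let $V$ be a countably infinite set, $o\in V$, and let $p$ be a transition matrix on $V$. Throughout the paper we assume that
\begin{equation}\label{H1}
 p \text{ is irreducible and } p(o,\cdot) \text{ has finite support},
\end{equation}
and that we are given a group $G$ of permutations of $V$ such that
\begin{equation}\label{H2}
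 G \text{ is transitive and } p(gx,gy)=p(x,y)\quad\text{for all } g\in G,\ x,y\in V.
\end{equation}
Replacing $G$ by its closure, we take it to be closed for pointwise convergence. We denote the chain by $(X_n)_{n\ge0}$, its law from $x$ by $\PP_x$, with $\PP=\PP_o$, and its $n$-step transition probabilities by $p_n$. The probability that $k$ independent copies started from $o$ meet at time $n$ is
$$
 q_k(n):=\sum_{y\in V}p_n(o,y)^k .
$$

Two distinct points $x,y$ are neighbours if $p(x,y)+p(y,x)>0$. This makes $V$ a connected graph. It is locally finite, because each step of the chain can be undone in a bounded number of steps. A \emph{path} is a finite sequence of vertices in which consecutive terms are equal or are neighbours. It is \emph{admissible} if all its steps have positive probability. Two vertices are \emph{joined in} $A\subset V$ if some path contained in $A$ connects them.

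A \emph{projection of rank} $r\ge1$ is a map $\f:V\to\R^r$ such that
$$
 \f(gx)=\rho(g)\f(x),\qquad g\in G,\ x\in V,
$$
for some homomorphism $\rho$ from $G$ onto a discrete cocompact group of isometries of $\R^r$. Its \emph{velocity} is the almost sure limit $v:=\lim_n\f(X_n)/n$. By Lemma \ref{LemHeight}, this limit exists, is deterministic and does not depend on $X_0$.

\begin{defn}
Let $\f$ be a projection with velocity $v$.
\begin{itemize}
\item $\f$ is \emph{light} if, for every bounded $A\subset\R^r$, all connected components of $\f^{-1}(A)$ are finite.
\item A unit vector $u\in\R^r$ is \emph{good} if, for some $c\ge0$, any two vertices of $\{u\cdot\f\ge0\}$ are joined in $\{u\cdot\f\ge-c\}$. Otherwise it is \emph{bad}.
\item $\f$ is a \emph{funnel} if it is light and every unit vector $u$ with $u\cdot v\ge0$ is good.
\end{itemize}
\end{defn}

We can now state the classification.

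\begin{thm}\label{ThmMain}
Assume \eqref{H1} and \eqref{H2}. Let $k\ge2$, and let $X^{(1)},\dots,X^{(k)}$ be independent copies of the chain, started from points of the same cyclic class. If there is a funnel of rank $r$ with $(k-1)r\le2$, then almost surely
$$
 X_n^{(1)}=X_n^{(2)}=\dots=X_n^{(k)}
$$
for infinitely many $n$, and every light projection is a funnel of rank $r$. If there is no such funnel, then almost surely this equality holds for only finitely many $n$.
\end{thm}

Thus the condition can be tested on any one light projection, if there is one. Any two connected, locally finite, $G$-invariant graph structures on $V$ are bi-Lipschitz equivalent, so lightness and goodness depend only on the action of $G$ on $V$. The matrix $p$ enters only through $v$. The good directions are the analogue, for this action, of the invariant of Bieri, Neumann and Strebel \cite{BNS} for finitely generated groups.

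Here are three examples. Let $T$ be a regular tree of degree at least $3$ with a distinguished end, and let $\ell:T\to\Z$ be the level, increasing towards that end. The groups consist of the automorphisms fixing the end in each factor.
\begin{itemize}
\item On $T$, move to the parent with probability $\alpha\in(0,1)$ and to a uniform child otherwise. The projection $\ell$ is light, $+1$ is good and $-1$ is bad. So two, or three, walkers meet infinitely often if and only if $\alpha>1/2$.
\item On $T\times T$, move a uniformly chosen coordinate in this way, with parameters $\alpha_1,\alpha_2$. The pair of levels is a light projection of rank $2$, and $(-1,0)$ and $(0,-1)$ are bad. A vector with a positive coordinate is good: climb high enough in that coordinate, adjust the other one, and descend. So two walkers meet infinitely often if and only if $\min(\alpha_1,\alpha_2)>1/2$, and three never do.
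\item On the Diestel--Leader graph $\{(x_1,x_2):\ell(x_1)+\ell(x_2)=0\}$ built from two such trees, $\ell(x_1)$ is light and both directions are bad. So, for every invariant chain, two walkers meet finitely often.
\end{itemize}

Theorem \ref{ThmMain} is deduced from the following estimates. The chain is called \emph{Liouville} if its bounded harmonic functions are constant.

\begin{thm}\label{ThmRate}
Assume \eqref{H1} and \eqref{H2}.

\noindent{\bf (i)} If there is a funnel of rank $r\ge1$, then for each $k\ge2$ there are $c,C>0$ such that
$$
 c\,n^{-(k-1)r/2}\le q_k(n)\le C\,n^{-(k-1)r/2},\qquad n\ge1 .
$$
\noindent{\bf (ii)} If the chain is Liouville and has no funnel of rank $1$ or $2$, then $q_2(n)=O\big(n^{-3/2}(\log n)^2\big)$.
\end{thm}

The exponent $3/2$ is attained on $\Z^3$. We do not know whether the Liouville assumption can be dropped from (ii). It causes no loss in Theorem \ref{ThmMain}, since infinitely many meetings imply it.

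Four walkers never meet infinitely often, and for three walkers the classification takes a concrete form.

\begin{cor}\label{CorThree}
Three independent copies of the chain started from $o$ meet infinitely often if and only if there are a locally finite regular tree $T$ on which $G$ acts, and an equivariant finite-to-one surjection $f:V\to T$, such that one of the following holds:
\begin{itemize}
\item $T$ is a line;
\item $G$ fixes an end of $T$, and the level of $f(X_n)$, counted towards this end, grows at positive speed.
\end{itemize}
\end{cor}

In the voter model with kernel $p$, each site $x$ holds an opinion $\eta_t(x)\in\{0,1\}$ and, at rate one, copies a site chosen according to $p(x,\cdot)$. The model \emph{clusters} if, from every initial configuration and for all $x,y$, the probability that $\eta_t(x)\neq\eta_t(y)$ tends to $0$.

\begin{cor}\label{CorVoter}
Under \eqref{H1} and \eqref{H2}, the voter model with kernel $p$ clusters if and only if there is a funnel of rank $1$ or $2$.
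\end{cor}

\subsection{Outline of the proof and plan of the paper}

Section \ref{SectHeight} recalls the unimodular theory and proves one estimate, Lemma \ref{LemBarrier}, which is used twice. Suppose that a height on $V$ has nonnegative drift, but that any prescribed vertex is exponentially hard to reach from below. Then two walkers can meet only when both are near their lowest level so far, and this is too rare.

In Section \ref{SectLight} we construct a light projection. If $G$ is not unimodular, Lemma \ref{LemBarrier} forces the stabilizer of $X_n$ to grow. Hence some nontrivial elements of $G$ fix the trajectory from some time on. They form a random analogue of the contraction groups of Baumgartner and Willis \cite{BW}. By the Liouville property, the orbits of this random group are deterministic. We collapse them and repeat, until the group becomes unimodular and the theorems of Varopoulos and Trofimov apply.

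Section \ref{SectCones} treats the half-spaces. In a bad direction, inserting detours into a path shows that Lemma \ref{LemBarrier} applies again (Subsection \ref{SubBad}). Conversely, in a funnel, a path whose projection stays in a cone behind the walker can be retracted into a bounded region (Subsection \ref{SubGood}). This step adapts an argument of Bieri and Strebel \cite{BS}, see also \cite{BNS}. It shows that $\f(X_n)$ typically determines $X_n$ up to boundedly many choices. The theorems and corollaries are proved in Subsection \ref{SubConclusion}.

Section \ref{SectAppendix} is an appendix containing the estimates on finite Markov chains that we need. The letters $c,C$ denote positive constants which may change from line to line.

\section{Height functions and some useful estimates}\label{SectHeight}

\subsection{Stabilizers, quotients and the unimodular case}

We refer to \cite[Chapter 8]{LP} for background. The group $G$ is locally compact, and the stabilizers $G_x$ are compact and open. We write $G_{x_1,\dots,x_n}:=G_{x_1}\cap\dots\cap G_{x_n}$. Fix a left Haar measure, and let $m(x)$ be the measure of $G_x$. The ratio $m(gx)/m(x)$ does not depend on $x$, and
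\begin{equation}\label{eqOrbit}
 |G_xy|=[G_x:G_{x,y}]\ge m(x)/m(y).
\end{equation}
The group is unimodular if and only if $m$ is constant. In that case $p$ is doubly stochastic, by the mass transport principle.

If $N$ is a normal subgroup of $G$, the orbit $NX_n$ is a Markov chain on the set $V/N$ of orbits. We call it the \emph{quotient chain}. If $V/N$ is infinite, this chain satisfies \eqref{H1} and \eqref{H2} for the image of $G$. That image is closed, because the stabilizer of $No$ in it is the image of the compact group $G_o$. Passing to a quotient can only increase $q_k(n)$, and it preserves the Liouville property.

Let $B(o,R)$ denote the ball of radius $R$ in $V$. We use the two following known results.

\begin{fact}[Varopoulos \cite{Var}, Saloff-Coste \cite{SC}, Morris and Peres \cite{MP}]\label{FactHeat}
Assume that $G$ is unimodular and that, for some $D\ge1$, $|B(o,R)|\ge cR^D$ for all $R\ge1$. Then $\sup_{x,y}p_n(x,y)\le Cn^{-D/2}$ for all $n\ge1$.
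\end{fact}

To obtain this form, choose $L\ge1$ with $p_L(o,o)>0$. On each cyclic class, $p_L$ is irreducible and doubly stochastic, with positive holding probability. Its graph is transitive and satisfies a volume bound of the same form, hence a $D$-dimensional isoperimetric inequality \cite{SC}. Then \cite[Theorem 2]{MP}, which does not require reversibility, gives the bound along multiples of $L$. Finally $\sup_{x,y}p_n(x,y)$ is nonincreasing in $n$.

\begin{fact}[Gromov \cite{Gromov}, Trofimov \cite{Tro}; see \cite{Woess,TT} for the hypothesis along a subsequence]\label{FactTro}
If $\liminf_{R\to\infty}|B(o,R)|/R^3=0$, then $G$ has a compact open normal subgroup $W$ such that $G/W$ contains $\Z$ or $\Z^2$ as a subgroup of finite index.
\end{fact}

In this situation there is a projection of rank $r\in\{1,2\}$ with finite fibres. Indeed, a group containing $\Z^r$ with finite index acts properly and cocompactly by isometries on $\R^r$. Let $\rho$ be the resulting action of $G$. The finite group $\rho(G_o)$ fixes a point $z_0$, and we set $\f(go):=\rho(g)z_0$. The stabilizer of $z_0$ in $G$ is compact, so the fibres are finite. Since $\f(V)$ has finitely many points in each bounded set, $\f$ is light.

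\subsection{Height functions}

A \emph{height function} is an unbounded map $h:V\to\R$ for which there is a subgroup $G_0$ of finite index in $G$ such that, for each $g\in G_0$, the difference $h(gx)-h(x)$ does not depend on $x$.

We need two examples. If $G$ is not unimodular, then $-\log m$ is a height function, with $G_0=G$. If $\f$ is a projection and $u$ is a unit vector, then $u\cdot\f$ is a height function. For this we use Bieberbach's theorem: the translations in $\rho(G)$ form a lattice $\Lambda$ of finite index, and we take $G_0=\rho^{-1}(\Lambda)$.

\begin{lem}\label{LemHeight}
Let $h$ be a height function and $S_n:=h(X_n)-h(X_0)$. There is a number $\lambda$, called the drift of $h$, such that for all $x\in V$, $n\ge1$, $s\in\R$ and $a,t\ge0$,
\begin{align}
 \PP_x(|S_n-n\lambda|\ge t)&\le Ce^{-ct^2/n},\label{eqAzuma}\\
 \PP_x(S_n=s)&\le Cn^{-1/2},\label{eqAtom}\\
 \PP_x\Big(\max_{0\le j\le n}(S_n-S_j)\le a\Big)&\le C(1+a)n^{-1/2}\qquad\text{if }\lambda\ge0.\label{eqPersist}
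\end{align}
\end{lem}

\begin{proof}
Let $e_j$ be the $G_0$-orbit of the pair $(X_{j-1},X_j)$. Then $(e_j)_{j\ge1}$ is an irreducible Markov chain on a finite set, and $S_j-S_{j-1}$ is a function of $e_j$. It suffices to check the hypothesis of Proposition \ref{PropAdditive}.

Consider a state, represented by $(x,y)$. As $h$ is unbounded and $G_0$ has finitely many orbits on $V$, there is $g\in G_0$ with $h(gx)\ne h(x)$. Take two admissible paths beginning with the step $(x,y)$, one ending at $x$ and the other at $gx$. They give two cycles through the state, one with zero sum and one with nonzero sum. By repeating them we can make their lengths equal.
\end{proof}

\subsection{An estimate for the meeting probability}

\begin{lem}\label{LemBarrier}
Let $h$ be a height function with nonnegative drift. Assume that, for some $\kappa>0$,
\begin{equation}\label{eqBarrier}
 p_n(x,y)\le Ce^{-\kappa(h(y)-h(x))}\qquad\text{for all }n\ge0,\ x,y\in V.
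\end{equation}
Then $q_2(n)=O\big(n^{-3/2}(\log n)^2\big)$.
\end{lem}

\begin{proof}
Fix $n\ge2$. Set $a:=(2/\kappa)\log n$ and $A_i:=\{\max_{0\le j\le i}(S_i-S_j)\le a\}$ for $i\ge1$. For $y\in V$, apply the strong Markov property at the first time $j$ such that $h(X_j)<h(y)-a$. By \eqref{eqBarrier}, this gives $\PP(X_n=y,\ A_n^c)\le Cn^{-2}$. Two walkers which meet have the same height, so
\begin{equation}\label{eqSplit}
 q_2(n)\le 2Cn^{-2}+\sum_s\PP(A_n,\ S_n=s)^2
 \le 2Cn^{-2}+\PP(A_n)\sup_s\PP(A_n,\ S_n=s).
\end{equation}

Let $n_1:=\lfloor n/2\rfloor$ and $n_2:=n-n_1$. Let $F$ be a finite set of representatives of the $G_0$-orbits on $V$. Given the past, the law of the increments of $S$ after time $n_1$ depends only on the orbit of $X_{n_1}$. Therefore, by \eqref{eqAtom} and \eqref{eqPersist},
\begin{align*}
 \PP(A_n,\ S_n=s)
 &\le\sum_{z\in F}\sum_{s'}\PP(S_{n_1}=s')\,\PP_z(A_{n_2},\ S_{n_2}=s-s')\\
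 &\le \frac{C}{\sqrt n}\sum_{z\in F}\PP_z(A_{n_2})\le \frac{C(1+a)}{n}.
\end{align*}
We insert this in \eqref{eqSplit}, and bound $\PP(A_n)$ by \eqref{eqPersist}.
\end{proof}

In the next two sections we study the chains for which the conclusion of this lemma fails, that is,
\begin{equation}\label{eqSlow}
 \limsup_{n\to\infty}\ n^{3/2}(\log n)^{-2}\,q_2(n)=\infty .
\end{equation}

\section{Construction of a light projection}\label{SectLight}

This section is devoted to the following result.

\begin{prop}\label{PropLight}
A Liouville chain satisfying \eqref{eqSlow} has a light projection of rank $1$ or $2$.
\end{prop}

The increments of $\log m(X_n)$ are i.i.d. We denote their mean by $\theta$.

\begin{lem}\label{LemTheta}
If $G$ is not unimodular and \eqref{eqSlow} holds, then $\theta>0$.
\end{lem}

\begin{proof}
The function $p_n(x,\cdot)$ is constant on $G_xy$, so $p_n(x,y)\le m(y)/m(x)$ by \eqref{eqOrbit}. Thus $h=-\log m$ satisfies \eqref{eqBarrier}. By Lemma \ref{LemBarrier}, its drift $-\theta$ is negative.
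\end{proof}

The levels of $m$ are used in a related way by Tang \cite{Tang} to bound return probabilities. We next show that a positive $\theta$ produces automorphisms which fix the whole future of the walk.

\begin{lem}\label{LemMoves}
If $\theta>0$, then with positive probability there is $g\in G$ such that $gX_0\neq X_0$ and $gX_n=X_n$ for all $n\ge1$.
\end{lem}

\begin{proof}
The orbits $O_n:=G_{X_1,\dots,X_n}X_0$ decrease with $n$ and have bounded cardinality. Let $\alpha_n:=\EE\log|O_n|$. Multiplying indices along a chain of subgroups, we get
$$
 \prod_{j=0}^{n-1}\big|G_{X_{j+1},\dots,X_n}X_j\big|
 =[G_{X_n}:G_{X_0,\dots,X_n}]\ge\frac{m(X_n)}{m(X_0)} .
$$
By \eqref{H2}, the factor of index $j$ has the law of $|O_{n-j}|$. Hence $\alpha_1+\dots+\alpha_n\ge n\theta$, and so $\lim_n\alpha_n\ge\theta>0$.

With positive probability, $\bigcap_nO_n$ therefore contains a vertex $y\ne X_0$. The sets $\{g\in G_{X_1,\dots,X_n}:gX_0=y\}$ are then nonempty, compact and decreasing, and any $g$ in their intersection is suitable.
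\end{proof}

We call $|\{x:p(x,o)>0\}|$ the \emph{in-degree} of the chain.

\begin{lem}\label{LemNormal}
Assume that the chain is Liouville and $\theta>0$. Then $G$ has a normal subgroup $N$ with the following properties.

\noindent{\bf (a)} The quotient chain on $V/N$ has a strictly smaller in-degree.

\noindent{\bf (b)} Every finite union of $N$-orbits has only finite connected components. In particular, $V/N$ is infinite.
\end{lem}

\begin{proof}
For a trajectory $\omega=(X_n)_{n\ge0}$, consider the group
$$
 H_\omega:=\{g\in G:\ gX_n=X_n\text{ for all large }n\}.
$$
For $x,y\in V$, let $D_{x,y}:=\{\omega:y\in H_\omega x\}$. By compactness of the stabilizers,
$$
 D_{x,y}=\bigcup_{j\ge0}\bigcap_{n\ge j}\{y\in G_{X_j,\dots,X_n}x\},
$$
so $D_{x,y}$ is an event. It is invariant under the time shift. The function $z\mapsto\PP_z(D_{x,y})$ is thus harmonic, hence constant. By martingale convergence, $\PP_{X_n}(D_{x,y})$ tends to the indicator of $D_{x,y}$, so the constant is $0$ or $1$. We write $x\approx y$ when it is $1$.

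For almost every $\omega$, the relation $\approx$ is the orbit relation of $H_\omega$. In particular it is an equivalence relation. It is $G$-invariant, because $H_{g\omega}=gH_\omega g^{-1}$ and the constant does not depend on the starting point. So
$$
 N:=\{g\in G:\ gx\approx x\text{ for all }x\in V\}
$$
is a normal subgroup. It contains $H_\omega$ almost surely, and hence its orbits are exactly the classes of $\approx$.

We prove (a). Let $y\in V$. Since $N$ is transitive on $Ny$ and preserves every orbit, each orbit from which the quotient chain can step to $Ny$ contains a vertex $x$ with $p(x,y)>0$. By Lemma \ref{LemMoves}, for some $y$, two distinct such vertices lie in the same orbit. This gives (a).

We prove (b). Fix $\omega$ such that $H_\omega$ and $N$ have the same orbits, and let $U=H_\omega F$ with $F$ finite. For each $y\in U$ adjacent to $F$, choose $g_y\in H_\omega$ with $y\in g_yF$. These finitely many elements fix $X_n$ for some large $n$. So the group $H$ which they generate has finite orbits, and $HF$ is a finite subset of $U$.

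If $y'\in U$ is adjacent to $gx$, with $g\in H$ and $x\in F$, then $g^{-1}y'\in U$ is adjacent to $F$, and thus $y'\in HF$. So $HF$ is a union of components of $U$. The same holds for its translates by $H_\omega$, which cover $U$. The last assertion follows because $V$ is connected and infinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLight}]
We use induction on the in-degree.

Suppose that $G$ is unimodular. Since $q_2(n)\le\sup_yp_n(o,y)$, Fact \ref{FactHeat} and \eqref{eqSlow} show that $\liminf_R|B(o,R)|/R^3=0$. We conclude by Fact \ref{FactTro} and the remark following it.

Otherwise $\theta>0$ by Lemma \ref{LemTheta}. Let $N$ be given by Lemma \ref{LemNormal}, and let $\pi:V\to V/N$ be the quotient map. The quotient chain has an infinite state space, is Liouville, satisfies \eqref{eqSlow} and has a smaller in-degree. So it has a light projection $\f'$ of rank $1$ or $2$, and $\f:=\f'\circ\pi$ is a projection of $V$.

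Let $\mathcal U$ be a component of $\f^{-1}(A)$, with $A$ bounded. Then $\pi(\mathcal U)$ is a connected subset of $(\f')^{-1}(A)$, so it is finite. By Lemma \ref{LemNormal}(b), $\mathcal U$ is finite. Hence $\f$ is light.
\end{proof}

\section{Half-spaces, cones and meetings}\label{SectCones}

In this section $\f$ is a projection of rank $r$ and velocity $v$. We scale it so that $|\f(x)-\f(y)|\le\dist(x,y)$, where $\dist$ is the graph distance. As above, $\Lambda$ is the lattice of translations in $\rho(G)$ and $G_0=\rho^{-1}(\Lambda)$. We set $K:=\ker\rho$, so that $\f(gx)=\f(x)$ for $g\in K$. We first record that one can follow any direction of $\R^r$ inside $V$.

\begin{lem}\label{LemLift}
There is an integer $L\ge1$ with the following properties.

\noindent{\bf (a)} For every $x\in V$ and every unit vector $u$, there is $x'$ with $\dist(x,x')\le L$ and $u\cdot(\f(x')-\f(x))\ge1$.

\noindent{\bf (b)} For all $x,y\in V$, there is a path from $y$ to a vertex of $Kx$ whose image under $\f$ stays within distance $L$ of the segment $[\f(y),\f(x)]$.
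\end{lem}

\begin{proof}
Let $t_1,\dots,t_r\in G_0$ act as the translations by a basis $b_1,\dots,b_r$ of $\Lambda$. Every vertex can be written $z=gz_0$, with $g\in G_0$ and $z_0$ in a fixed finite set. The vertex $gt_i^{\pm1}z_0$ is at bounded distance from $z$, belongs to $G_0z$, and has image $\f(z)\pm b_i$. We call this an elementary move. Since $\max_i|u\cdot b_i|$ is bounded below, a bounded number of elementary moves gives (a).

For (b), go from $y$ to a vertex $y'\in G_0x$ in a bounded number of steps. Then $\f(x)-\f(y')\in\Lambda$. Elementary moves which follow the segment lead to a vertex $gx$ with $g\in G_0$ and $\f(gx)=\f(x)$. The translation $\rho(g)$ has a fixed point, so $g\in K$.
\end{proof}

\subsection{Bad directions}\label{SubBad}

\begin{lem}\label{LemBad}
If $u$ is bad, then $h=u\cdot\f$ satisfies \eqref{eqBarrier}.
\end{lem}

\begin{proof}
\emph{Step 1: detours.} For every $z\in V$ there is $g_z\in K$ such that
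\begin{equation}\label{eqFork}
 z\text{ and }g_zz\text{ are not joined in }\{h\ge h(z)\}.
\end{equation}
Indeed, otherwise $Kz$ lies in one component of $\{h\ge h(z)\}$. By Lemma \ref{LemLift}(b), every vertex of $\{h\ge0\}$ is joined to $Kz$ in $\{h\ge\min(0,h(z))-L\}$, so $u$ would be good.

Fix also an admissible path $\gamma_z$ from $z$ to $g_zz$. We make these choices for representatives of the $G_0$-orbits, and transport them by elements of $G_0$, which normalize $K$ and shift $h$ by constants. Then all the $\gamma_z$ have length between $1$ and some constant $J$.

\emph{Step 2: inserting one detour.} Fix $x$, $y$ and $n$. Let $s_i:=h(x)+i(J+1)$ and
$$
 M:=\Big\lfloor\frac{h(y)-h(x)}{J+1}\Big\rfloor-1 ,
$$
so that $s_M<h(y)$. Since $p_n\le1$, we may assume that $M$ is large. Let $\mathcal W$ be the set of admissible paths, of any length, which start at $x$ and end at height $h(y)$. We write $w^+$ for the last vertex of $w\in\mathcal W$.

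For $1\le i\le M$, we define $T_i:\mathcal W\to\mathcal W$ as follows. Let $t$ be the last time at which $h(w_t)\le s_i$, and let $z:=w_t$. Then $s_i-1<h(z)\le s_i$. The path $T_iw$ follows $w$ up to time $t$, then $\gamma_z$, and then the image under $g_z$ of the rest of $w$. We claim that
\begin{equation}\label{eqEnds}
 w^+\text{ and }(T_iw)^+\text{ are joined in }\{h\ge s_{i-1}\},\text{ but not in }\{h\ge s_i\}.
\end{equation}
The rest of $w$ and its image under $g_z$ both lie in $\{h\ge h(z)\}$, while $\gamma_z$ lies in $\{h\ge h(z)-J\}\subset\{h\ge s_{i-1}\}$. This proves the first statement. If the second failed, $z$ and $g_zz$ would be joined in $\{h\ge h(z)\}$, contrary to \eqref{eqFork}.

The map $T_i$ is at most $J$-to-one. Indeed, the detour ends at the last time when $T_iw$ has height at most $s_i$. Once its length is given, we know $t$, $z$ and $g_z$, and hence $w$.

\emph{Step 3: inserting many detours.} Let $1\le j\le M$. To an admissible path $w$ of length $n$ from $x$ to $y$, and to indices $1\le i_1<\dots<i_j\le M$, we associate
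$$
 \widetilde w:=T_{i_1}T_{i_2}\cdots T_{i_j}w .
$$
By \eqref{eqEnds}, the last vertex of $T_{i_2}\cdots T_{i_j}w$ is joined to $y$ in $\{h\ge s_{i_1}\}$. By \eqref{eqEnds} again, $\widetilde w^+$ is joined to $y$ in $\{h\ge s_{i_1-1}\}$ but not in $\{h\ge s_{i_1}\}$. So $\widetilde w$ determines $i_1$, and leaves at most $J$ possibilities for $T_{i_2}\cdots T_{i_j}w$. By induction, the map $(w,i_1,\dots,i_j)\mapsto\widetilde w$ is at most $J^j$-to-one.

Let $\delta$ be the smallest positive value of $p$. The probability of $\widetilde w$ is at least $\delta^{Jj}$ times that of $w$, and its length takes at most $Jj$ values. The paths from $x$ of a given length have total probability one. Therefore
$$
 \binom Mj\delta^{Jj}\,p_n(x,y)\le J^j\cdot Jj\le(2J^2)^j .
$$
Set $A:=2J^2\delta^{-J}$ and choose $j:=\lfloor M/(2A)\rfloor$. Since $\binom Mj\ge(M/j)^j$, we obtain $p_n(x,y)\le(Aj/M)^j\le2^{-j}$. This is \eqref{eqBarrier}.
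\end{proof}

The drift of $u\cdot\f$ is $u\cdot v$. Lemmas \ref{LemBarrier} and \ref{LemBad} thus give the following.

\begin{prop}\label{PropGood}
If \eqref{eqSlow} holds, then every unit vector $u$ with $u\cdot v\ge0$ is good. In particular, every light projection is then a funnel.
\end{prop}

\subsection{Good directions}\label{SubGood}

Let $L$ be as in Lemma \ref{LemLift}. An \emph{$L$-path} is a finite sequence of vertices whose consecutive terms are at distance at most $L$. A \emph{corner} is an $L$-path $(x_-,x,x_+)$. The next lemma says that in a funnel a corner can be bypassed locally, and uniformly over slightly more than a hemisphere of directions.

\begin{lem}\label{LemCorner}
Let $\f$ be a funnel. There are $\e>0$ and $R_0\ge1$ with the following property. Let $u$ be a unit vector with $u\cdot v\ge-\e$, and let $(x_-,x,x_+)$ be a corner with $u\cdot(\f(x_\pm)-\f(x))\ge0$. Then there is an $L$-path from $x_-$ to $x_+$ all of whose interior vertices $y$ satisfy
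\begin{equation}\label{eqCorner}
 |\f(y)-\f(x)|\le R_0\qquad\text{and}\qquad u\cdot(\f(y)-\f(x))\ge1/2 .
\end{equation}
\end{lem}

\begin{proof}
Let $u_0$ be good, and $h:=u_0\cdot\f$. Translating by $G_0$, we find $c'$ such that, for every $s\in\R$, any two vertices of $\{h\ge s\}$ are joined in $\{h\ge s-c'\}$.

Given any corner, apply Lemma \ref{LemLift}(a) $\lceil c'\rceil+1$ times from each of $x_-$ and $x_+$, and join the two vertices reached. This gives an $L$-path from $x_-$ to $x_+$ whose interior vertices satisfy
$$
 h\ge\min(h(x_-),h(x_+))+1 .
$$
There are finitely many $G_0$-orbits of corners. So these $L$-paths can be chosen with images within some distance $R(u_0)\ge L$ of $\f(x)$.

Now let $u$ be a unit vector with $|u-u_0|<1/(4R(u_0))$, and assume that $u\cdot(\f(x_\pm)-\f(x))\ge0$. Then $h(x_\pm)\ge h(x)-1/4$. The interior vertices $y$ thus satisfy $h(y)\ge h(x)+3/4$, and so $u\cdot(\f(y)-\f(x))\ge1/2$.

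Finitely many of these open neighbourhoods cover the compact set of unit vectors with $u\cdot v\ge0$. By compactness again, they cover all unit vectors with $u\cdot v\ge-\e$, for some $\e>0$. We take for $R_0$ the largest of the corresponding radii $R(u_0)$.
\end{proof}

With $\e$ as in this lemma and $R>0$, we define the backward cone
$$
 \mathcal C_R:=\{z\in\R^r:\ |z+tv|\le R+\e t\ \text{ for some }t\ge0\}.
$$

\begin{prop}\label{PropCone}
Let $\f$ be a funnel and $R>R_0^2$. There is $D<\infty$ such that, for every $x\in V$, at most $D$ vertices $y$ with $\f(y)=\f(x)$ are joined to $x$ in $\f^{-1}(\f(x)+\mathcal C_R)$.
\end{prop}

\begin{proof}
We take $\f(x)$ as the origin of $\R^r$. For $z\in\mathcal C_R$, let
$$
 \psi(z):=\min\{t\ge0:\ |z+tv|\le R+\e t\}.
$$
Let $y$ be as in the statement. Among the $L$-paths from $x$ to $y$ in $\f^{-1}(\mathcal C_R)$, choose one which minimizes the maximum $s$ of $\psi\circ\f$ and, subject to this, the number of times this maximum is attained. This is possible, because the sublevel sets of $\psi$ are bounded and so contain finitely many points of $\f(V)$. We claim that $s=0$.

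Suppose that $s>0$. The maximum is then attained at an interior vertex $x_0$, which is the middle of a corner $(x_-,x_0,x_+)$ of the $L$-path. Let $z:=\f(x_0)$ and $\varrho:=R+\e s$. We have $|z+sv|=\varrho$, so $z=-sv-\varrho u$ for a unit vector $u$.

The function $t\mapsto|z+tv|-R-\e t$ is positive on $[0,s)$ and vanishes at $s$. Its derivative at $s$, which equals $-u\cdot v-\e$, is therefore nonpositive. Thus $u\cdot v\ge-\e$. Moreover, if $\psi(z')=t\le s$, then
$$
 u\cdot(z'-z)\ge-t\,u\cdot v-(R+\e t)+s\,u\cdot v+\varrho=(s-t)(u\cdot v+\e)\ge0 .
$$
This holds for $z'=\f(x_\pm)$. So Lemma \ref{LemCorner} applies, and we can replace the corner by the $L$-path which it provides. By \eqref{eqCorner}, the image $z'$ of any new vertex satisfies
$$
 |z'+sv|^2=|z'-z-\varrho u|^2\le R_0^2-\varrho+\varrho^2<\varrho^2 .
$$
Hence $z'\in\mathcal C_R$ and $\psi(z')<s$. We have removed one occurrence of the maximum and created none, which contradicts the choice of the $L$-path.

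So $s=0$, and $y$ belongs to the component of $x$ in $\{|\f-\f(x)|\le R+L\}$. This component is finite because $\f$ is light. By transitivity, its cardinality does not depend on $x$.
\end{proof}

\subsection{Conclusion}\label{SubConclusion}

We first deduce that, in a funnel, the walker uses only boundedly many vertices of each fibre.

\begin{lem}\label{LemThin}
Let $\f$ be a funnel. There are $D<\infty$ and a set $U\subset V$, with at most $D$ points in each fibre of $\f$, such that $\PP(X_n\in U)\ge3/4$ for all $n\ge0$.
\end{lem}

\begin{proof}
For $R>R_0^2$, let $U$ be the set of vertices $y$ which are joined to $o$ in $\f^{-1}(\f(y)+\mathcal C_R)$. Two vertices of $U$ in the same fibre are joined to each other, through $o$, in this set. So Proposition \ref{PropCone} gives the bound on the fibres.

We have $X_n\in U$ as soon as $|\f(X_{n-j})-\f(X_n)+jv|\le R+\e j$ for all $1\le j\le n$. By the Markov property and \eqref{eqAzuma}, applied to the coordinates of $\f$,
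$$
 \PP(X_n\notin U)\le\sum_{j\ge1}Ce^{-c(R+\e j)^2/j}\le Ce^{-2c\e R}\sum_{j\ge1}e^{-c\e^2j}.
$$
This is at most $1/4$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRate}]
We prove (i). By \eqref{eqAzuma}, with probability at least $3/4$ the point $\f(X_n)$ lies in a deterministic ball of radius $C\sqrt n$. This ball contains $O(n^{r/2})$ points of $\f(V)$. By Lemma \ref{LemThin}, there is thus a set $U_n$ with $|U_n|\le Cn^{r/2}$ and $\PP(X_n\in U_n)\ge1/2$. H\"older's inequality gives
$$
 q_k(n)\ge2^{-k}|U_n|^{-(k-1)}\ge c\,n^{-(k-1)r/2}.
$$

For the upper bound, consider the quotient chain on $V/K$. The group $\rho(G)$ acts transitively on $V/K$ with finite stabilizers, so this chain is unimodular. The lattice $\Lambda$ acts freely, so balls of radius $R$ in $V/K$ have at least $cR^r$ vertices. By Fact \ref{FactHeat}, $p_n(o,y)\le\PP(X_n\in Ky)\le Cn^{-r/2}$ for all $y$. Finally $q_k(n)\le\sup_yp_n(o,y)^{k-1}$.

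We prove (ii). If a Liouville chain satisfies \eqref{eqSlow}, it has a light projection of rank $1$ or $2$ by Proposition \ref{PropLight}. This projection is a funnel by Proposition \ref{PropGood}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By \eqref{H2} and the strong Markov property, the meeting times of $k$ walkers started from a common vertex form a renewal process, whose law does not depend on that vertex. If $\sum_nq_k(n)<\infty$, it terminates almost surely, and there are finitely many meetings from any starting points.

If $\sum_nq_k(n)=\infty$, there are almost surely infinitely many meetings from $(o,\dots,o)$. Any $k$-tuple of points in the same cyclic class is reached from $(o,\dots,o)$ with positive probability, so the same holds from that tuple. It remains to decide when the series diverges.

If there is a funnel with $(k-1)r\le2$, it diverges by Theorem \ref{ThmRate}(i).

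Conversely, assume that it diverges. Then $\sum_nq_2(n)=\infty$, so \eqref{eqSlow} holds, and two independent copies $X,X'$ started from $o$ meet infinitely often. Let $f$ be a bounded harmonic function. The martingales $f(X_n)$ and $f(X'_n)$ converge almost surely. Their limits are equal and independent, hence constant. Taking conditional expectations gives $f(X_n)=f(o)$ almost surely for all $n$, so $f$ is constant by irreducibility.

The chain is thus Liouville. By Proposition \ref{PropLight} it has a light projection, and by Proposition \ref{PropGood} every light projection is a funnel. By Theorem \ref{ThmRate}(i), all these funnels have the same rank $r$, and $(k-1)r\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorThree}]
By Theorem \ref{ThmMain}, we have to describe the funnels of rank $1$.

Assume that $f:V\to T$ is as in the statement. It is a quasi-isometry, being equivariant and finite-to-one between locally finite transitive graphs. Let $\ell:T\to\Z$ be the level, or the coordinate if $T$ is a line. In $T$, the preimage under $\ell$ of a bounded set has finite components, and $\{\ell\ge0\}$ is connected. If $T$ is a line, $\{\ell\le0\}$ is connected too. Hence $\ell\circ f$ is a light projection for which $+1$ is good, and either $-1$ is good or $v>0$. So it is a funnel.

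Conversely, let $\f$ be a funnel of rank $1$. If $v=0$, then $\mathcal C_R=\R$, and the fibres are finite by Proposition \ref{PropCone}. We take $T=\f(V)$, with consecutive points joined.

Otherwise we may assume $v>0$. The velocity does not depend on the starting point, so $\rho(G)$ contains no reflection. Thus $\f=\f(o)+a\ell$ for some $a>0$ and some surjection $\ell:V\to\Z$. Choose $L'$ such that each vertex is within distance $L'$ of a vertex one level higher.

Let the vertices of $T$ be the pairs $(s,A)$, where $s\in\Z$ and $A$ is a class of $\{\ell\le s\}$ for connection by $L'$-paths inside this set. The parent of $(s,A)$ is the pair $(s+1,A')$ with $A\subset A'$. Since $V$ is connected, $T$ is a tree, and $G$ acts on it fixing the end given by the successive parents. Let $f(x)$ be the pair $(\ell(x),A)$ with $x\in A$.

The map $f$ is equivariant, and it is onto by the choice of $L'$. It is finite-to-one by Proposition \ref{PropCone}, since $\mathcal C_R\supset(-\infty,R]$. Each child of a vertex $\tau\in T$ has a preimage within distance $L'$ of $f^{-1}(\tau)$, so $T$ is locally finite. It is regular by transitivity, and the level of $f(X_n)$ has speed $v/a>0$.
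\end{proof}

\begin{proof}[Proof of Corollary \ref{CorVoter}]
Let $Y_t:=X_{\nu_t}$, where $(\nu_t)$ is an independent Poisson process of rate one. By duality \cite[Chapter V]{Liggett}, the probability that $\eta_t(x)\ne\eta_t(y)$ is at most the probability that two independent copies of $Y$, started from $x$ and $y$, have not met by time $t$. It equals one half of this probability when the initial opinions are i.i.d.\ and fair. So the model clusters if and only if two copies meet almost surely from every pair of starting points.

The pair chain is irreducible, and by \eqref{H2} its visits to the diagonal form a renewal process. The last property is therefore equivalent to
\begin{equation}\label{eqInt}
 \int_0^\infty\sum_{y\in V}\PP(Y_t=y)^2\,dt=\infty .
\end{equation}
By Jensen's inequality, this integral is at most $\int_0^\infty\EE[q_2(\nu_t)]\,dt=\sum_nq_2(n)$. So \eqref{eqInt} implies that there is a funnel of rank $1$ or $2$, by the proof of Theorem \ref{ThmMain}.

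Conversely, let $\f$ be a funnel of rank $r\le2$, and let $t\ge1$. We have $\PP(Y_t\in U)\ge3/4$ by Lemma \ref{LemThin}. By \eqref{eqAzuma} and Chebyshev's inequality for $\nu_t$, we also have $|\f(Y_t)-\f(o)-tv|\le C\sqrt t$ with probability at least $3/4$. As in the proof of Theorem \ref{ThmRate}(i), the integrand in \eqref{eqInt} is then at least $c\,t^{-r/2}$, and the integral diverges.
\end{proof}

\section{Appendix: about additive functionals of finite Markov chains}\label{SectAppendix}

The following estimates are standard for sums of i.i.d.\ variables. We include the reduction to that case.

\begin{prop}\label{PropAdditive}
Let $(e_j)_{j\ge1}$ be an irreducible Markov chain on a finite set. Let $f$ be a real function on this set with stationary mean $\lambda$, and let $S_n:=f(e_1)+\dots+f(e_n)$. Assume that through each state there pass two cycles of positive probability, of the same length, along which $f$ has different sums. Then \eqref{eqAzuma}, \eqref{eqAtom} and \eqref{eqPersist} hold, uniformly in the initial distribution.
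\end{prop}

\begin{proof}
It suffices to consider a fixed initial state $e$. By solving the Poisson equation for $f-\lambda$, we write $S_n-n\lambda$ as a martingale with bounded increments plus a bounded term. Azuma's inequality gives \eqref{eqAzuma}. This part does not use the assumption on cycles.

Let $l$ be the common length of the two cycles through $e$. The chain $(e_{1+il})_{i\ge0}$ is irreducible on the class of $e$, and it can step from $e$ to $e$. Apply \eqref{eqAzuma} to its chain of consecutive pairs. We find that, except with probability $Ce^{-cn}$, it makes this step at least $cn$ times before time $n$.

Given this chain, the sums of $f$ over the successive blocks of length $l$ are independent, and those of the blocks from $e$ to $e$ have a fixed nondegenerate law. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that, for independent real variables $\xi_i$,
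$$
 \sup_s\PP\Big(\sum_i\xi_i=s\Big)\le C\Big(\sum_i\big(1-\sup_s\PP(\xi_i=s)\big)\Big)^{-1/2}.
$$
This gives \eqref{eqAtom}.

Now assume $\lambda\ge0$, and let $1=\tau_0<\tau_1<\dots$ be the times of the visits to $e$. The sequence $Z_i:=S_{\tau_i-1}-\lambda(\tau_i-1)$ is a centred random walk with finite variance. It is nondegenerate by the assumption on cycles. Such a walk satisfies $\PP(\max_{i\le j}Z_i\le a)\le C(1+a)j^{-1/2}$ for all $a\ge0$ and $j\ge1$; see \cite[Lemma 3.3]{PP}. We have $Z_i\le S_{\tau_i-1}$, and $\tau_{\lfloor cn\rfloor}\le n$ except with probability $Ce^{-cn}$. Therefore
$$
 \PP\Big(\max_{0\le j\le n}S_j\le a\Big)\le C(1+a)n^{-1/2}.
$$

The time reversal of the stationary chain satisfies the same assumptions, with the same $\lambda$. Applying the last bound to it gives \eqref{eqPersist} for the stationary initial distribution. Every other initial distribution has a uniformly bounded density with respect to this one, which ends the proof.
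\end{proof}

\end{document}
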